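\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\renewcommand{\AA}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\aA}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ahat}{\widehat A}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\sep}{{\operatorname{sep}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
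\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Drinfeld modules with maximal Galois action]{Drinfeld modules with maximal Galois action in every rank and for every coefficient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina proved that the Drinfeld module $T+\tau-T^{q-1}\tau^2$ has surjective adelic Galois representation when $q\geq 5$ is odd. We prove the same for $T+\tau^{r-1}\pm T^{q-1}\tau^r$ for all $r\geq 2$ and $q>2$, and give a variant for $q=2$. We then determine exactly which finitely generated fields carry a Drinfeld $\FF_q[T]$-module of rank $r$ with surjective representation: the only obstruction comes from the determinant. For an arbitrary coefficient ring, we show that surjectivity occurs in every rank over a suitable global field, but that the determinant need not be the only obstruction. We also give examples whose image remains as large as possible when the infinite place is included.
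\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p$ with constant field $\FF_q$. Fix a place $\infty$ of $F$, and let $A$ be the ring of functions regular away from $\infty$. The basic example is $A=\FF_q[T]$. We write $G_K$ for the absolute Galois group of a field $K$.

\subsection{Drinfeld modules and Galois representations}
Let $K$ be an extension of $F$, and let $K\{\tau\}$ be the ring of $\FF_q$-linear polynomials over $K$ under composition, where $\tau=X^q$. A \defi{Drinfeld $A$-module of rank $r$} over $K$ is an $\FF_q$-algebra homomorphism $\phi\colon A\to K\{\tau\}$ such that, for $a\neq 0$, the polynomial $\phi_a(X)$ has derivative $a$ and degree $|A/aA|^r$. In particular, our Drinfeld modules have generic characteristic. See \cite{Goss,Papikian} for background.

The torsion modules $\phi[a]=\ker\phi_a$ form an inverse system. Its limit $\cT(\phi)=\prod_\lambda\cT_\lambda(\phi)$ is free of rank $r$ over $\Ahat=\prod_\lambda A_\lambda$, where $\lambda$ runs over the non-zero primes of $A$. The Galois action on it is a representation
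\[
\rho_\phi\colon G_K\to\GL_r(\Ahat).
\]
Pink and R\"utsche \cite{PR} showed, for every $A$ and $r$, that $\rho_\phi$ has open image when $K$ is finitely generated and $\phi$ has no extra endomorphisms. We ask, in the same generality, when $\rho_\phi$ can be surjective.

\subsection{Earlier work}
Take $A=\FF_q[T]$ and $K=F$. The first surjective example of rank $2$ is due to Zywina \cite{Z11}. It is $\phi_T=T+\tau-T^{q-1}\tau^2$ with $q\geq 5$ odd. Rank $2$ examples for the other values of $q$ are in \cite{ChenExc,Z25}. Chen \cite{ChenPrime} treated $T+\tau^{r-1}+T^{q-1}\tau^r$ for odd primes $r$, under hypotheses on $q$ that depend on $r$. Kumar and Shit \cite{KS2,KS3} found further families of ranks $2$ and $3$. Zywina \cite{Z25} proved that surjectivity holds with positive density in rank $2$. Recently Ray \cite{Ray} did the same for all $r\geq 3$ and odd $q$, by a sieve argument. All these results concern $A=\FF_q[T]$ and $K=F$.

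\subsection{Explicit examples}
Our first theorem contains the examples of \cite{Z11} and \cite{ChenPrime}.

\begin{thm}\label{T:example}
Let $A=\FF_q[T]$ and $r\geq 2$. Let $g\in A$ be a squarefree polynomial, prime to $T$, whose degree is divisible by $q-1$. If $q=2$, assume that $r\geq 3$ and that $g$ has at least two prime factors. Let $\varphi$ be the Drinfeld module over $F$ with
\[
\varphi_T=T+\tau^{r-1}+T^{q-1}g\,\tau^r .
\]
Then $\rho_\varphi(G_{\FF_q(T)})=\rho_\varphi(G_{\FFbar_q(T)})=\GL_r(\Ahat)$.
\end{thm}

One may take $g=\pm1$ when $q>2$, and $g=T^3+1$ when $q=2$. The choice $g=1$ fails for $q=2$, since $1$ is then a torsion point.

\subsection{Other base fields}
Let $F^+$ be the maximal abelian extension of $F$ in which $\infty$ splits completely. The next theorem has no exceptional pairs $(q,r)$.

\begin{thm}\label{T:field}
Let $A=\FF_q[T]$ and $r\geq 2$.
\begin{enumerate}
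\item[(i)] Let $K$ be a finite extension of $F$, and let $\psi$ be a Drinfeld module of rank $1$ over $K$. There is a Drinfeld module $\phi$ of rank $r$ over $K$ with $\det\rho_\phi=\rho_\psi$ and $\rho_\phi(G_{K\FFbar_q})\supseteq\SL_r(\Ahat)$.
\item[(ii)] Let $K$ be a finitely generated extension of $F$. There is a Drinfeld module $\phi$ of rank $r$ over $K$ with $\rho_\phi(G_K)=\GL_r(\Ahat)$ if and only if $K\cap F^+=F$.
\end{enumerate}
\end{thm}

Part (ii) parallels a theorem on elliptic curves \cite{Z10}: a number field $k$ carries an elliptic curve with surjective adelic representation if and only if $k\neq\mathbb Q$ and $k\cap\mathbb Q^{\mathrm{ab}}=\mathbb Q$.

\subsection{Other coefficient rings}
For general $A$, the moduli spaces of Drinfeld modules need not be rational. Surjectivity still occurs over global fields.

\begin{thm}\label{T:ring}
For every $A$ and every $r\geq2$, there are a finite separable extension $K$ of $F$ and a Drinfeld $A$-module $\phi$ of rank $r$ over $K$ such that $\rho_\phi(G_K)=\rho_\phi(G_{K\FFbar_q})=\GL_r(\Ahat)$.
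\end{thm}

In view of Theorem~\ref{T:field}, one might hope that every field which carries a surjective example of rank $1$ carries one of each rank. This is false.

\begin{thm}\label{T:counter}
For every odd $q$, there are a ring $A$ and a finite extension $K$ of $F$ with the following property. Some Drinfeld $A$-module of rank $1$ over $K$ has surjective adelic representation, but none of rank $2$ does.
\end{thm}

We do not determine, for general $A$, exactly which fields $K$ can occur in Theorem~\ref{T:ring}.

\subsection{The infinite place}
Return to $A=\FF_q[T]$. Let $D$ be the central division algebra over $F_\infty$ of invariant $-1/r$, and let $\SL_1(D)$ be the kernel of its reduced norm. To a Drinfeld module $\phi$ of rank $r$ over $F$, Yu \cite{Yu} attached a representation $\rho_{\phi,\infty}\colon W_F\to D^\times$ of the Weil group, which governs the Sato--Tate law of $\phi$. Its image is open when $\phi$ has no extra endomorphisms \cite{ZST}.

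\begin{thm}\label{T:infinity}
Let $\varphi$ be as in Theorem~\ref{T:example}. Assume that $g$ is non-constant, and that $r\geq3$ or $q\geq4$. Then $\rho_{\varphi,\infty}$ is surjective, and the image of
\[
\rho_\varphi\times\rho_{\varphi,\infty}\colon W_F\to\GL_r(\Ahat)\times D^\times
\]
contains $\SL_r(\Ahat)\times\SL_1(D)$ and has index $q-1$. No Drinfeld module of rank $r$ over $F$ gives a smaller index.
\end{thm}

The choice $g=T^{q^2-1}-1$ is allowed for every $q$.

\subsection{Overview}
As in \cite{Z11}, we study in turn the determinant (\S\ref{S:det}), inertia at bad places (\S\ref{S:Tate}), and irreducibility (\S\ref{S:irred}). The main change is in the third step, where the product formula replaces traces of Frobenius. Wild inertia forces a proper submodule of $\phi[\lambda]$ to be integral at suitable bad places, and its points are then too small to exist. This argument is insensitive to $r$, $q$, $A$ and $K$. The theorems are proved in \S\S\ref{S:proof}--\ref{S:infinity}. The group theory that we need is elementary and is given in Appendix~\ref{S:groups}.

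\subsection*{Notation}
Put $N(\aA)=|A/\aA|$ and $N(a)=N(aA)$. Let $K$ be a finite extension of $F$. A place of $K$ is \defi{infinite} if it lies over $\infty$, and \defi{finite} otherwise. We identify a place $v$ with its normalized valuation, extended to $K_v^\sep$. Its inertia and wild inertia groups are $I_v$ and $P_v$. The fixed field of $P_v$ has value group $\ZZ_{(p)}$, the localization of $\ZZ$ at $p$.

Put $\log|x|_v=-v(x)\deg v$, with degrees taken over $\FF_q$. The height of $x\in K$ is $h(x)=\sum_v\max(0,\log|x|_v)$. We use the Riemann--Roch theorem in the following form.
\begin{enumerate}
\item[(RR)] Let $(x_v)$ be an adele of $K$, and let $k_v$ be integers, almost all zero. If $-\sum_v k_v\deg v$ exceeds a constant depending only on $K$, then some $x\in K$ satisfies $v(x-x_v)\geq k_v$ for all $v$.
\end{enumerate}

\section{The determinant}\label{S:det}

Let $H$ be the maximal unramified extension of $F$ in $F^+$. Its constant field is the residue field of $\infty$. Class field theory gives $\Gal(H/F)=\Pic(A)$ and $\Gal(F^+/H)=\Ahat^\times/\FF_q^\times$. We normalize this so that, on the ray class field of modulus $\aA$, the Artin symbol of an ideal $\alpha A$ prime to $\aA$ is $\alpha\bmod\aA$. The following fact is well known.

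\begin{prop}\label{P:det}
Let $\phi$ be a Drinfeld module over a finitely generated extension $K$ of $F$. Then $K\supseteq H$, and $\det\rho_\phi$ modulo $\FF_q^\times$ is the restriction map $G_K\to\Gal(F^+/H)$.
\end{prop}
\begin{proof}
Fix $\aA\neq0$. Spread $\phi$ out over a normal model of $K$, of finite type over $A$, on which $\aA$ is the unit ideal. Let $x$ be a closed point, of residue degree $m$ over a prime $\p$ of $A$. The determinant of $\Frob_x$ on $\phi[\aA]$ is the reduction of a generator of $\p^m$ \cite[Theorem~5.1]{Gekeler}. On the ray class field of modulus $\aA$, the element $\Frob_x$ acts as the Artin symbol of $\p^m$. Now apply the Chebotarev density theorem.
\end{proof}

Let $K/F$ be finite and let $w$ be an infinite place. By analytic uniformization \cite[\S4.6]{Goss}, Drinfeld modules over $K_w$ correspond to Galois stable $A$-lattices $\Lambda\subset K_w^\sep$, and $\cT(\phi)=\Lambda\otimes_A\Ahat$. The action on $\Lambda$ is through a finite group. Its determinant takes values in $A^\times=\FF_q^\times$, so it can be read off from $\phi[a]$ for any non-constant $a$.

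\begin{lemma}\label{L:det}
Let $K/F$ be finite with $K\cap F^+=H$, and let $w$ be an infinite place of $K$.
\begin{enumerate}
\item[(i)] If $\det\rho_\phi(I_w)=\FF_q^\times$, then $\det\rho_\phi(G_K)=\Ahat^\times$. If also $K_w=F_\infty$, then $\det\rho_\phi(G_{K\FFbar_q})=\Ahat^\times$.
\item[(ii)] There is a Drinfeld module $\psi$ of rank $1$ over $K$ for which $\rho_\psi$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (i) follows from Proposition~\ref{P:det}. If $K_w=F_\infty$, then $KF^+$ embeds in $F_\infty$, so its constant field is that of $H$. Hence $G_{K\FFbar_q}$, which contains $I_w$, surjects onto $\Gal(KF^+/K)=\Gal(F^+/H)$. This gives the second claim.

For (ii), start with a module $\psi$ of rank $1$ over $H$, which exists by \cite{Hayes}. Replacing $\psi$ by $\kappa\psi\kappa^{-1}$, where $\kappa^{q-1}\in K^\times$, multiplies $\rho_\psi$ by the Kummer character of $\kappa$. A suitable choice of $w(\kappa^{q-1})$ gives $\rho_\psi(I_w)=\FF_q^\times$.
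\end{proof}

When $A=\FF_q[T]$ and $\phi_T$ has leading term $\Delta\tau^r$, the Weil pairing \cite{vdH}, \cite[\S3.7]{Papikian} gives
\begin{equation}\label{E:Weil}
\det\rho_\phi=\rho_\psi,\qquad\text{where }\psi_T=T+(-1)^{r-1}\Delta\tau .
\end{equation}

\section{The Drinfeld--Tate uniformization}\label{S:Tate}

\subsection{Simple reduction}
From now on $r\geq2$. Let $\OO$ be a complete discrete valuation ring containing $A$, with fraction field $L$ and valuation $v$. Let $\phi$ be a Drinfeld module of rank $r$ with coefficients in $\OO$, whose reduction has rank $r-1$.

Drinfeld \cite[\S7]{Drinfeld} attaches to $\phi$ a pair $(\psi,\Gamma)$. Here $\psi$ is a Drinfeld module of rank $r-1$ over $\OO$ with the same reduction as $\phi$. The group $\Gamma\subset L^\sep$ is discrete and $G_L$-stable, and it is a projective $A$-module of rank $1$ under $\psi$. The series
\[
e_\Gamma(X)=X\prod_{0\neq\gamma\in\Gamma}(1-X/\gamma)\in\OO[[X]]
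\]
satisfies $e_\Gamma\psi_a=\phi_ae_\Gamma$ and induces isomorphisms $\psi_a^{-1}(\Gamma)/\Gamma\cong\phi[a]$. Conversely, every such pair, with $\psi$ of good reduction, arises from some $\phi$. The maps $\psi_a\colon\psi_a^{-1}(\Gamma)/\Gamma\to\Gamma/a\Gamma$ give an exact sequence of Galois modules
\begin{equation}\label{E:Tate}
0\to\cT(\psi)\to\cT(\phi)\to\Gamma\otimes_A\Ahat\to0 .
\end{equation}
Since $\psi$ has good reduction, $\psi_a$ preserves integrality, and for $a\neq 0$ we have
\begin{equation}\label{E:val}
v(\psi_a(z))=N(a)^{r-1}v(z)\qquad\text{if }v(z)<0 .
\end{equation}
Fix a non-zero $\gamma\in\Gamma$ of largest valuation. Discreteness gives $v(\gamma)<0$. For the rest of this section, $L$ is a local field.

\begin{defn}
We say that $\phi$ has \defi{simple reduction} if it has coefficients in $\OO$, its reduction has rank $r-1$, and $v(\gamma)\in\ZZ_{(p)}^\times$.
\end{defn}

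\begin{lemma}\label{L:Newton}
For non-constant $a\in A$, the smallest positive slope of the Newton polygon of $\phi_a(X)$ is $-v(\gamma)/N(a)^{r-1}$.
\end{lemma}
\begin{proof}
Write $x\in\phi[a]$ as $e_\Gamma(z)$, with $z$ of largest valuation in its coset modulo $\Gamma$. Every factor $1-z/\gamma'$ has valuation at most $0$, so $v(x)\leq v(z)$. Equality holds if $v(z)>v(\gamma)$. If $\psi_a(z)=0$, then $x$ is integral. Otherwise $v(z)\leq v(\gamma)/N(a)^{r-1}$ by \eqref{E:val}, with equality when $\psi_a(z)=\gamma$.
\end{proof}

Fix a finite set of generators of the $\FF_q$-algebra $A$ that contains $a$, and let $c$ be the leading coefficient of $\phi_a$. The lemma has two consequences.
\begin{enumerate}
\item[(S1)] Suppose that $\phi$ has simple reduction. Let $\phi'$ be a module of rank $r$ over $L$ such that, for each generator $b$, all coefficients of $\phi'_b-\phi_b$ have valuation greater than $\max(v(a),v(c))$. Then $\phi'_a$ and $\phi_a$ have the same Newton polygon, and $\phi'$ has simple reduction.
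\item[(S2)] Suppose that $A=\FF_q[T]$ and $\phi_T=T+\tau^{r-1}+\Delta\tau^r$ with $v(\Delta)>0$. Then $v(\gamma)=-v(\Delta)/(q-1)$. So $\phi$ has simple reduction if $p\nmid v(\Delta)$.
\end{enumerate}

\subsection{The image of wild inertia}
For a surjective linear form $f$ on a free module, let $U(f)$ be the group of transvections $x\mapsto x+f(x)y$ with $y\in\ker f$.

The valuation argument below goes back to \cite[\S4]{Z11}. For $A=\FF_q[T]$, part (ii) is in \cite[\S3]{Ray}; see \cite{MP} for a general study of inertia. It matters for us that (i) and (iii) include the residue characteristic.

\begin{prop}\label{P:inertia}
Suppose that $\phi$ has simple reduction, and let $\p$ be the prime of $A$ below $v$.
\begin{enumerate}
\item[(i)] There is a $P_v$-invariant surjective linear form $f=(f_\lambda)\colon\cT(\phi)\to\Ahat$ with kernel $\cT(\psi)$, and $P_v$ acts transitively on $f^{-1}(1)$.
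\item[(ii)] The image of $P_v$ in $\prod_{\lambda\neq\p}\GL_r(A_\lambda)$ is $\prod_{\lambda\neq\p}U(f_\lambda)$.
\item[(iii)] For every prime $\lambda$, each proper $P_v$-stable $A$-submodule of $\phi[\lambda]$ consists of integral elements.
\end{enumerate}
\end{prop}
\begin{proof}
The pro-$p$ group $P_v$ fixes $\Gamma$, because $\Aut_A(\Gamma)=\FF_q^\times$. The $N(a)^{r-1}$ roots of $\psi_a(X)-\gamma$ have valuation $v(\gamma)/N(a)^{r-1}$, which has order $N(a)^{r-1}$ modulo $\ZZ_{(p)}$. So $P_v$ permutes them transitively. By compactness, $P_v$ is transitive on the fibre of \eqref{E:Tate} above $\gamma$.

Suppose that $\gamma\in\lambda\Gamma$. Modulo $\lambda$, this fibre is then the non-zero vector space $\cT(\psi)/\lambda\cT(\psi)$, on which no linear group acts transitively. Hence $\gamma$ generates $\Gamma\otimes_A\Ahat$, and (i) follows.

For $\lambda\neq\p$ the module $\cT_\lambda(\psi)$ is unramified, so the image in (ii) lies in $\prod_{\lambda\neq\p}U(f_\lambda)$. This product acts simply transitively on $\prod_{\lambda\neq\p}f_\lambda^{-1}(1)$, so (ii) follows from (i).

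Finally, a stable submodule of $\phi[\lambda]$ that is not contained in $e_\Gamma(\psi[\lambda])$ contains a full non-trivial coset of this hyperplane, by (i). It is therefore all of $\phi[\lambda]$. The elements of $e_\Gamma(\psi[\lambda])$ are integral, which proves (iii).
\end{proof}

\section{Irreducibility}\label{S:irred}

Let $\phi$ be a Drinfeld module of rank $r$ over a finite extension $K$ of $F$. Suppose that $V$ is a non-zero proper $G_K$-stable $A$-submodule of $\phi[\lambda]$. Put $N=|V|\geq N(\lambda)$ and
\[
m_v=\frac1{N-1}\sum_{0\neq x\in V}\log|x|_v .
\]
The product of the non-zero elements of $V$ lies in $K^\times$. The product formula and Proposition~\ref{P:inertia}(iii) give
\begin{equation}\label{E:product}
\sum_v m_v=0,\qquad\text{and}\qquad m_v\leq0\ \text{ if $\phi$ has simple reduction at $v$.}
\end{equation}
We use this in two ways.

\begin{prop}\label{P:trinomial}
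Let $A=\FF_q[T]$ and $\phi_T=T+\tau^{r-1}+\Delta\tau^r$. Assume that every zero of $\Delta$ at a finite place has order prime to $p$. Then $\phi[\lambda]$ is irreducible for all $\lambda$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|\Delta|_w>|T|_w$ at every infinite place $w$;
\item[(ii)] $h(\Delta)$ exceeds a bound that depends only on $K$, $r$ and the valuations of $\Delta$ at the infinite places.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $V$ exists. At the finite zeros of $\Delta$ we have $m_v\leq0$, by (S2). At the other places we use that a torsion point has a finite orbit under $\phi_T$.

Let $v$ be finite with $|\Delta|_v\geq1$. If $|\Delta x^{q^r-1}|_v>1$, then $|\phi_T(x)|_v=|\Delta x^{q^r}|_v>|x|_v$. Iterating shows that $x$ is not torsion. Hence
\[
m_v\leq-\log|\Delta|_v/(q^r-1)\leq0 .
\]
Let $w$ be infinite. In the same way, $x$ is not torsion if $|x|_w\geq1$ and $|\Delta x^{q^r-q^{r-1}}|_w>|T|_w$. So $m_w$ is bounded above in terms of $w(\Delta)$, and $m_w<0$ in case (i). In both cases $\sum_vm_v<0$, which contradicts \eqref{E:product}.
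\end{proof}

Now let $A$ be arbitrary, and fix a non-constant $a\in A$. Write $\phi_a=\sum_{i=0}^{\ell}c_i\tau^i$ with $c_\ell\neq0$. Put $M=q^\ell$ and $h(\phi)=\sum_ih(c_i)$. The Vandermonde estimate in the next proof is borrowed from arithmetic dynamics \cite{Baker,Benedetto}.

\begin{prop}\label{P:large}
Suppose that $\phi$ has simple reduction at $v_1$ and that $\phi[\lambda]$ is reducible. Then for some $N\geq N(\lambda)$ we have
\[
v_1(c_\ell)\leq\varepsilon(N)\,h(\phi),\qquad\text{where }\ \varepsilon(N)=\frac{2(M-1)^2(1+\log_MN)}{N-1}.
\]
\end{prop}
\begin{proof}
Choose $\kappa$ with $\kappa^{M-1}c_\ell=1$. The polynomial $\theta(X)=\kappa^{-1}\phi_a(\kappa X)$ is monic of degree $M$, and it maps $\kappa^{-1}V$ to itself. Put $B_v=\max_i\log|c_i\kappa^{q^i-1}|_v\geq0$. Since $h(1/c_\ell)=h(c_\ell)$, we have $\sum_vB_v\leq h(\phi)$. If $\log|x|_v>B_v$, then $|\theta(x)|_v=|x|_v^M>|x|_v$. So $\log|x|_v\leq B_v$ for all $x\in\kappa^{-1}V$.

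For $0\leq j<N$, write $j=\sum_kj_kM^k$ in base $M$. Put $\theta_j=\prod_k(\theta^{\circ k})^{j_k}$, where $\theta^{\circ k}$ is the $k$-th iterate. Then $\theta_j$ is monic of degree $j$, and for $x\in\kappa^{-1}V$ we have
\[
\log|\theta_j(x)|_v\leq(M-1)(1+\log_MN)B_v .
\]
The determinant of the matrix $(\theta_j(x))_{j,x}$ is the Vandermonde determinant of $\kappa^{-1}V$. Since $V$ is a group, the square of this determinant is $\pm\prod_{0\neq x\in V}(x/\kappa)^N$. The ultrametric inequality now gives
\[
m_v-\log|\kappa|_v\leq\varepsilon(N)B_v/(M-1).
\]
At $v_1$ we use instead $m_{v_1}-\log|\kappa|_{v_1}\leq-v_1(c_\ell)/(M-1)$, which follows from \eqref{E:product}. The left sides sum to zero over all places, and the proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{T:example} and~\ref{T:field}}\label{S:proof}

\subsection{A criterion}
Let $\phi$ have rank $r$ over a finite extension $K$ of $F$, and put $G=\rho_\phi(G_{K\FFbar_q})$. This closed group contains the image of every inertia group. Let $G[\p,\lambda]$ be the group of elements of $G$ whose components away from $\p$ and $\lambda$ are trivial. It is normal in $\rho_\phi(G_K)$.

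\begin{lemma}\label{L:two}
Suppose that $\phi$ has simple reduction at a place above $\p$. If $\lambda\neq\p$ and $\phi[\lambda]$ is irreducible, then the image of $G[\p,\lambda]$ in $\GL_r(A_\lambda)$ contains $\SL_r(A_\lambda)$.
\end{lemma}
\begin{proof}
The image contains $U(f_\lambda)$ by Proposition~\ref{P:inertia}(ii). Apply Lemma~\ref{L:generate}.
\end{proof}

Fix a non-constant $a_0\in A$ that lies in $\lambda^2$ for every $\lambda$ with $N(\lambda)\leq3$. When $r=2$, call an infinite place $w$ \defi{wild} for $\phi$ if the image of $P_w$ in $\Aut(\phi[a_0])$ has order at least $N(a_0)$.

\begin{prop}\label{P:criterion}
Suppose that:
\begin{enumerate}
\item[(a)] $\phi[\lambda]$ is irreducible for every $\lambda$;
\item[(b)] $\phi$ has simple reduction at places above three distinct primes of $A$;
\item[(c)] if $r=2$, then some infinite place is wild for $\phi$.
\end{enumerate}
Then $G\supseteq\SL_r(\Ahat)$.
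\end{prop}
\begin{proof}
Given $\lambda$, choose two primes $\p\neq\p'$ in (b) that differ from $\lambda$. A commutator of an element of $G[\p,\lambda]$ with an element of $G[\p',\lambda]$ is trivial away from $\lambda$. So by Lemma~\ref{L:two}, $G$ contains the product $S$, over all $\lambda$, of the closed commutator subgroups of the groups $\SL_r(A_\lambda)$. If $r\geq3$, then $S=\SL_r(\Ahat)$ by Lemma~\ref{L:perfect}.

Let $r=2$ and let $w$ be wild. The group $P_w$ acts on the lattice $\Lambda$ through a finite $p$-group, so it fixes a non-zero vector and has determinant $1$. In a suitable basis of $\cT(\phi)$, it therefore acts by matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. By (c), every class $b$ modulo $a_0$ occurs. By Lemma~\ref{L:perfect}, these matrices represent all of $\SL_2(\Ahat)/S$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:example}}
Put $\Delta=T^{q-1}g$. Its zeros have order $1$ or $q-1$, and $\deg\Delta\geq2$. By Proposition~\ref{P:trinomial}(i), every $\varphi[\lambda]$ is irreducible. By \eqref{E:Weil}, the determinant on $\varphi[T]$ is the Kummer character of a $(q-1)$-th root of $\pm T/\Delta$. The valuation of $T/\Delta$ at $\infty$ is prime to $q-1$, so Lemma~\ref{L:det}(i) gives $\det G=\Ahat^\times$.

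It remains to show that $G\supseteq\SL_r(\Ahat)$. For $q=2$ this is Proposition~\ref{P:criterion}. Assume that $q>2$, and let $v$ be the place $T$.

By (S2) we have $v(\gamma)=-1$. Thus $(T\gamma)^{q-1}$ is a unit of $F_v$, and $I_v$ fixes $\gamma$. Hence $I_v$ acts on $\cT_\lambda(\varphi)$ through a pro-$p$ group for each $\lambda\neq T$.

Fix $\zeta\in\FF_q^\times$ with $\zeta\neq1$. Choose $\sigma\in I_v$, of profinite order prime to $p$, that multiplies $T^{1/(q^{r-1}-1)}$ by $\zeta$. It acts trivially on $\cT_\lambda(\varphi)$ for $\lambda\neq T$. Let $\psi$ be the module in the Tate uniformization at $v$. As $\psi_T$ reduces to $\tau^{r-1}$, every non-zero $x\in\psi[T]$ has valuation $1/(q^{r-1}-1)$. The point $\sigma x-\zeta x\in\psi[T]$ has larger valuation, so it is zero. Therefore $\zeta^{-1}\sigma$ acts on $\cT_T(\psi)$ by an element of order prime to $p$ that is trivial modulo $T$. It follows that $\sigma$ acts on $\cT_T(\psi)$ as the scalar $\zeta$.

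Since $\zeta-1$ is a unit, $\sigma$ has a fixed point on the affine space $f_T^{-1}(1)$. Take it as the origin. An element $\sigma'\in P_v$ acts by an affine map $x\mapsto Bx+y$, and every $y\in\cT_T(\psi)$ occurs by Proposition~\ref{P:inertia}(i). The commutator $\sigma\sigma'\sigma^{-1}\sigma'^{-1}$ acts by $x\mapsto x+(\zeta-1)y$, and it is trivial away from $T$. So $G$ contains $U(f_T)\times\{1\}$. By Lemma~\ref{L:generate}, it contains $\SL_r(A_T)\times\{1\}$.

Let $\lambda\neq T$. By Lemma~\ref{L:two} and the surjectivity of the determinant, $G$ projects onto $\GL_r(A_\lambda)$. The commutators of $G$ with $G[T,\lambda]$ lie in $\SL_r(A_T)\times\SL_r(A_\lambda)$. By Lemmas~\ref{L:two} and~\ref{L:perfect}, their $\lambda$-components generate $\SL_r(A_\lambda)$. Hence $G$ contains every factor of $\SL_r(\Ahat)$. Being closed, it contains $\SL_r(\Ahat)$. \qed

\subsection{Proof of Theorem~\ref{T:field}}
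(i) Write $\psi_T=T+\delta\tau$. Let $S$ be a finite set of places of $K$ containing the infinite places, the zeros and poles of $\delta$, and places $v_1,v_2,v_3$ above distinct primes of $A$. For $v\in S$, choose a positive integer $n_v$, prime to $p$, with $n_v\equiv v(\delta)\pmod{q-1}$. At one infinite place $w$, require also that $n_w>-q^{2q}w(T)$. We keep $n_v$ fixed for $v\neq v_1$, and take $n_{v_1}$ large.

By (RR), there is a $b\in K^\times$, integral outside $S$, with $v(b)=(v(\delta)-n_v)/(q-1)$ for all $v\in S$. Put
\[
\Delta=(-1)^{r-1}\delta\, b^{1-q},\qquad\phi_T=T+\tau^{r-1}+\Delta\tau^r .
\]
Then $\det\rho_\phi=\rho_\psi$ by \eqref{E:Weil}. The divisor of zeros of $\Delta$ is $\sum_{v\in S}n_vv$. So conditions (a) and (b) of Proposition~\ref{P:criterion} hold, by Proposition~\ref{P:trinomial}(ii) and (S2).

Let $r=2$. Take $a_0=(T^q-T)^2=\prod_{j=1}^{2q}(T-\alpha_j)$ and put $x_0=0$. The Newton polygons at $w$ of the polynomials
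\[
\phi_{T-\alpha_j}(X)-x_{j-1}=\Delta X^{q^2}+X^q+(T-\alpha_j)X-x_{j-1}
\]
successively give roots $x_j$ with $w(x_j)=-n_w/((q-1)q^j)$. Here the bound on $n_w$ ensures that the linear term does not affect the relevant segment. The point $x_{2q}$ lies in $\phi[a_0]$, and its valuation shows that its $P_w$-orbit has at least $q^{2q}=N(a_0)$ elements. So (c) holds too, and (i) follows.

(ii) Here $H=F$, so the condition is necessary by Proposition~\ref{P:det}. Conversely, suppose that $K\cap F^+=F$. The algebraic closure $K_0$ of $F$ in $K$ is finite over $F$, and $G_K\to G_{K_0}$ is surjective. Apply (i) over $K_0$ to the module $\psi$ of Lemma~\ref{L:det}(ii). \qed

\section{Proof of Theorem~\ref{T:ring}}\label{S:ring}

We construct a module for which one place of simple reduction accounts for a fixed proportion of the height. Proposition~\ref{P:large} then handles all $\lambda$ outside a fixed finite set, and Hilbert irreducibility handles the rest.

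\subsection{The moduli space}\label{SS:moduli}
Let $\cM$ be the affine $F$-scheme of Drinfeld modules of rank $r$, not taken up to isomorphism. The coefficients of the $\phi_b$ are regular functions on it. For a non-zero proper ideal $\aA$, the scheme of modules with a level $\aA$ structure is an \'etale $\GL_r(A/\aA)$-torsor over $\cM$. It is also a $\GG_m$-torsor over the fine moduli space of level $\aA$, which is smooth and irreducible of dimension $r-1$ over $F$; see \cite[\S5]{Drinfeld} and \cite[\S1]{Pink}.

Hence $\cM$ is smooth and irreducible of dimension $r$, and its generic module $\Phi$ has surjective adelic representation. By analytic uniformization, the geometric components of $\cM$ are indexed by the Steinitz class of the lattice, so there are $|\Pic(A)|=[H:F]$ of them. Together with Proposition~\ref{P:det}, this shows that $\cM$ is a geometrically irreducible variety over $H$. In particular, a Drinfeld module over a completion of $F$ determines a place $v$ of $H$ with that completion, and a point of $\cM(H_v)$.

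\subsection{Local points}
Fix $a$, and use the notation $c_\ell$ and $h(\phi)$ of \S\ref{S:irred}. Choose a module of rank $r-1$ over a finite separable extension of $F$. Using primes that split completely in this extension, we obtain distinct primes $\p_1,\p_2,\p_3$ and modules $\psi_i$ of rank $r-1$ over $A_{\p_i}$ with good reduction. Let $\pi_i$ be a uniformizer of $A_{\p_i}$. For $n\geq1$ prime to $p$, the pair consisting of $\psi_i$ and the lattice generated by $\pi_i^{-n}$ gives a module $\phi^{i,n}$ over $F_{\p_i}$ with simple reduction.

For $i=2,3$ we take $n=1$. By (S1), we get a place $v_i$ of $H$ above $\p_i$ and a non-empty open set $\Omega_{v_i}\subseteq\cM(H_{v_i})$ of modules with simple reduction.

For $i=1$ we let $n$ vary. Apply the Tate construction over $F_{\p_1}[[t]]$ to $\psi_1$ and the lattice generated by $1/t$. The inverses of the non-zero lattice points lie in $tA_{\p_1}[[t]]$. So the exponential and the resulting module have coefficients in $A_{\p_1}[[t]]$. The coefficient $c_\ell$ is a non-zero multiple of $t$. Substituting $t=\pi_1^n$ gives $\phi^{1,n}$. This family is a point $\xi$ of $\cM$ over the fraction field $L$ of $A_{\p_1}[[t]]$. The induced embedding $H\to L$ lands in $F_{\p_1}$ and defines a place $v_1$ of $H$.

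\begin{lemma}\label{L:infinite point}
There are a place $w$ of $H$ with $H_w=F_\infty$ and a non-empty open set $\Omega_w\subseteq\cM(H_w)$ with the following property. For every $\phi\in\Omega_w$ we have $\det\rho_\phi(I_w)=\FF_q^\times$, and $w$ is wild for $\phi$ if $r=2$.
\end{lemma}
\begin{proof}
Both conditions depend only on the Galois module $\phi[a_0]$, so they are open by Krasner's lemma. It suffices to find one example over $F_\infty$.

Let $\Lambda\subset F_\infty^\sep$ be a Galois stable lattice with exponential $e_\Lambda$. The set $e_\Lambda(F_\infty\Lambda)$ is compact. Take $\gamma$ outside it with $\gamma^{q-1}\in F_\infty$, and take $\omega\in F_\infty^\sep$ with $e_\Lambda(\omega)=\gamma$. Then $\Lambda+A\omega$ is a Galois stable lattice of rank one more. The action on its quotient by $\Lambda$ is the Kummer character of $\gamma$.

Start with $\Lambda=A$ and do this $r-1$ times. Take $\gamma\in F_\infty$ at every step except the last. At the last step take $w(\gamma)=-m/(q-1)$, with $m$ large and prime to $q-1$. Then $\det\rho_\phi(I_w)=\FF_q^\times$.

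Let $r=2$. Let $\psi$ be the module with lattice $A$, and let $c$ be the leading coefficient of $\psi_{a_0}$. We may also require that $w(\gamma/c)\in\ZZ_{(p)}^\times$. The roots of $\psi_{a_0}(X)-\gamma$ are the $e_A((\omega+b)/a_0)$ with $b\in A/a_0A$. For large $m$ they have valuation $w(\gamma/c)/N(a_0)$, so $P_w$ permutes them transitively. Hence $\sigma\omega-\omega$ takes every value modulo $a_0$ as $\sigma$ runs over $P_w$, and $w$ is wild.
\end{proof}

\subsection{Intersecting with lines}
By smoothness and the local structure of \'etale morphisms, $\xi$ lies in an open subvariety of $\cM$ of the form
\[
\cU=\{(s,z)\in\AA^r_H\times\AA^1_H: R(s,z)=0,\ Q(s,z)\neq0\},
\]
where $R$ is irreducible and $\partial R/\partial z$ does not vanish on $\cU$. After replacing $z$ by $z+s_1^m$ with $m$ large, we may assume that $R$ has total degree $d\geq3$. For $y,u\in\AA^r$, put
\[
R_{y,u}(Z)=R(y+uZ,Z).
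\]
A root $z$ of $R_{y,u}$ gives the point $(y+uz,z)$ of the hypersurface $R=0$.

Over the rational function field $H(y,u)$, the polynomial $R_{y,u}$ is irreducible and separable of degree $d$. A root generates the function field of $\cU\times\AA^r$, over which $\rho_\Phi$ is still surjective. Two distinct roots give two points of $\cU$ with distinct last coordinates, and such a pair of points determines $(y,u)$. Since $\cU\times_H\cU$ is irreducible, the Galois group of $R_{y,u}$ is doubly transitive.

Write $\xi=(s(t),z(t))$, and put $s_n=s(\pi_1^n)$ and $z_n=z(\pi_1^n)$ for large $n$. Inequalities for vectors are meant coordinatewise.

\begin{lemma}\label{L:Hensel}
There is an integer $C_1>0$ such that the following holds for all large $n$ prime to $p$. Let $y,u\in H_{v_1}^r$ satisfy $v_1(y-s_n)\geq C_1n$ and $v_1(u)\geq C_1n$. Then some root of $R_{y,u}$ gives a point of $\cU(H_{v_1})$ whose module has simple reduction and satisfies $v_1(c_\ell)\geq n$.
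\end{lemma}
\begin{proof}
For large $n$, a fixed non-zero element of $L$ takes at $t=\pi_1^n$ a non-zero value of valuation $O(n)$. This applies to the non-zero coordinates of $\xi$, and to the values of $Q$, $\partial R/\partial z$ and $c_\ell$ at $\xi$. The implied constants in this proof do not depend on $C_1$.

Expand $R_{y,u}(z_n+Z)=\sum_jb_jZ^j$. If $C_1$ is large, then
\[
v_1(b_0)\geq C_1n-O(n),\qquad v_1(b_1)=O(n),\qquad v_1(b_j)\geq-O(n).
\]
The Newton polygon gives a root $z\in H_{v_1}$ of $R_{y,u}$ with $v_1(z-z_n)\geq C_1n-O(n)$. For large $C_1$, the function $Q$ has the same valuation at $(y+uz,z)$ as at $(s_n,z_n)$. The coefficients of $\Phi_b$, for $b$ in our set of generators, are polynomials in $s$, $z$ and $1/Q$. So their values at the two points differ by elements of valuation at least $C_1n-O(n)$. The module $\phi^{1,n}$ satisfies $n\leq v_1(c_\ell)=O(n)$. Now take $C_1$ large and apply (S1).
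\end{proof}

Let $v\in\{v_2,v_3,w\}$. Since $\cM$ is smooth and geometrically irreducible, $\Omega_v$ contains a point $(s_v,z_v)$ of $\cU(H_v)$. By the implicit function theorem, $R_{y,u}$ has a root giving a point of $\Omega_v$ whenever $(y,u)$ lies in a fixed small neighbourhood of $(s_v,0)$.

\subsection{End of the proof}
Fix a further place $v_0$ of $H$. Suppose that we are given non-empty open conditions on $(y,u)$, independent of $n$, at a finite set $S$ of places other than $v_0,v_1,v_2,v_3,w$. Apply (RR), allowing a pole at $v_0$. For each large $n$ prime to $p$, we obtain $(y,u)\in H^{2r}$ that satisfies these conditions and those imposed above at $v_1,v_2,v_3,w$. Its coordinates have height at most $C_2n+O(1)$. The term $O(1)$ depends on the conditions at $S$, but $C_2$ does not.

Suppose that $R_{y,u}$ is irreducible of degree $d$. Let $K=H(z)$ for a root $z$, and let $\phi$ be the resulting module over $K$. The height of $z$ is bounded linearly by the heights of the coefficients of $R_{y,u}$, and the $c_i$ are fixed rational functions of $y,u,z$. Hence
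\begin{equation}\label{E:height}
h(\phi)\leq C_3n+O(1),
\end{equation}
where $C_3>0$ is again independent of $S$ and of the conditions there. Choose $N_0$ such that $\varepsilon(N)\leq1/(2C_3)$ for all $N>N_0$.

We now choose $S$. Adjoin to $H(y,u)$ a root of the generic polynomial $R_{y,u}$ and the points of $\Phi[\lambda]$ for all $\lambda$ with $N(\lambda)\leq N_0$. Let $\cG$ be the Galois group of the Galois closure. Each point $b\in H^{2r}$ outside a proper closed subset gives a specialization homomorphism $G_H\to\cG$, defined up to conjugacy. By Hilbert's irreducibility theorem, it is surjective for some $b_0$.

By the Chebotarev density theorem, we can choose $S$ so that, for $b_0$, the images of the decomposition groups at $S$ meet every conjugacy class of $\cG$. By Krasner's lemma, this remains true for all $b$ close enough to $b_0$ at $S$. These are our conditions at $S$. A subgroup of $\cG$ that meets every conjugacy class is $\cG$ itself, so the specialization at our point $(y,u)$ is surjective.

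It follows that $R_{y,u}$ is irreducible and separable of degree $d$ with doubly transitive Galois group, and that $\phi[\lambda]$ is irreducible for $N(\lambda)\leq N_0$. The local roots give places of $K$ above $v_1,v_2,v_3,w$, with the same completions, at which $\phi$ has the prescribed properties.

If $\phi[\lambda]$ were reducible with $N(\lambda)>N_0$, then Proposition~\ref{P:large} and \eqref{E:height} would give $n\leq n/2+O(1)$. So for large $n$ every $\phi[\lambda]$ is irreducible. Proposition~\ref{P:criterion} now gives $\rho_\phi(G_{K\FFbar_q})\supseteq\SL_r(\Ahat)$.

Finally, double transitivity and $d\geq3$ imply that $K/H$ has no intermediate field and is not Galois. Hence $K\cap F^+=H$. Lemmas~\ref{L:det}(i) and~\ref{L:infinite point} give $\det\rho_\phi(G_{K\FFbar_q})=\Ahat^\times$. \qed

\section{Proof of Theorem~\ref{T:counter}}\label{S:counter}

Let $q$ be odd. Take $A=\FF_q[x,y]/(y^2-f(x))$, where $f$ is squarefree of odd degree and has $k+1$ irreducible factors. The ramified primes generate a subgroup $E\cong(\ZZ/2\ZZ)^k$ of $\Pic(A)$. Let $Y$ be the coarse moduli curve over $F$ of Drinfeld $A$-modules of rank $2$. Its geometric components are defined over $H$.

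The next lemma combines a gonality argument of the kind used in \cite{Poonen} with an argument of Frey \cite{Frey}. The latter was applied to Drinfeld modular curves in \cite{CKK}.

\begin{lemma}\label{L:quadratic}
Let $k$ be sufficiently large. For every finite extension $K$ of $H$, only finitely many points of $Y(K^\sep)$ have degree at most $2$ over $K$.
\end{lemma}
\begin{proof}
Let $X$ be the smooth compactification of a component of $Y_K$. The group $\Pic(A)$ acts on $Y$; on lattices, the action is $\Lambda\mapsto\aA^{-1}\Lambda$. This multiplies the Steinitz class by $\aA^{-2}$, so $E$ preserves $X$. If $\Lambda$ has no complex multiplication, then $\aA^{-1}\Lambda$ is homothetic to $\Lambda$ only for principal $\aA$. So $E$ acts faithfully on $X$.

We claim that $X$ has no non-constant function of degree at most $4$ over $\overline K$. Suppose it has one. Its $E$-translates generate the function field of a curve $X'$, and the kernel of the action of $E$ on $X'$ has order at most $4$. By considering degrees, three translates suffice to generate this field. So Castelnuovo's inequality \cite[\S3.11]{Stichtenoth} bounds the genus of $X'$ by an absolute constant. In odd characteristic, an elementary abelian $2$-group acting faithfully on a curve of bounded genus has bounded order. Indeed, the order is at most $8$ in genus $0$ or $1$, and the Hurwitz bound applies otherwise. For large $k$ this is a contradiction.

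Suppose that $X$ has infinitely many points of degree at most $2$. By the claim, distinct effective divisors of degree $2$ are inequivalent. So the variety $W\subseteq\Pic^2(X)$ of effective classes has infinitely many $K$-points.

The curve $X$ is a Mumford curve at the infinite places \cite[\S2]{GR}, so its Jacobian $J$ has potentially toric reduction there. Hence no non-zero subquotient of $J_{\overline K}$ descends to $\FFbar_q$. For such $J$, Hrushovski's theorem \cite{Hrushovski} says that the Zariski closure of any subset of the finitely generated group $J(K)$ is a finite union of translates of abelian subvarieties. So $W$ contains $[D_0]+B$ for some non-zero abelian subvariety $B$. For $b\in B(\overline K)$, let $D_b$ be the effective divisor of class $[D_0]+b$. The divisors $D_b+D_{-b}$ form an infinite set of linearly equivalent effective divisors of degree $4$. This contradicts the claim.
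\end{proof}

Call a point of $Y(K)$ \defi{full over $K$} if it is represented by a module $\phi$ over $K$ with $\rho_\phi(G_K)\cdot\FF_q^\times=\GL_2(\Ahat)$. Points with extra automorphisms are never full. Over the remaining points, $\cM\to Y$ is a torsor under $\GG_m/\FF_q^\times\cong\GG_m$. By Hilbert's Theorem 90, such a point of $Y(K)$ is represented over $K$, and the representative is unique up to twisting by a character $G_K\to\FF_q^\times$. So fullness can be tested on any representative. In particular, a point of $Y(K)$ that is not full over $K$ is not full over any finite extension.

Among the finite extensions $K$ of $H$ with $K\cap F^+=H$, choose one with the fewest full points. This number is finite by Lemma~\ref{L:quadratic}. Suppose that there is a full point, represented by $\phi$.

For each of the infinitely many primes $\lambda$ of odd degree, let $\eta_\lambda\colon\Ahat^\times\to\{\pm1\}$ be the quadratic residue symbol modulo $\lambda$. It is non-trivial on $\FF_q^\times$. Scalar matrices have square determinant, so fullness implies that $\eta\mapsto\eta\circ\det\rho_\phi$ is injective on quadratic characters of $\Ahat^\times$. Hence the characters $\eta_\lambda\circ\det\rho_\phi$ cut out distinct quadratic extensions $K^{(\lambda)}$ of $K$. By Proposition~\ref{P:det}, the quadratic extensions of $K$ inside $KF^+$ arise from those $\eta$ that are trivial on $\FF_q^\times$. So $K^{(\lambda)}\not\subseteq KF^+$, and therefore $K^{(\lambda)}\cap F^+=H$.

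By Lemma~\ref{L:quadratic}, we can choose $\lambda$ with $Y(K^{(\lambda)})=Y(K)$. No new point is full over $K^{(\lambda)}$, and the point of $\phi$ is no longer full. This contradicts the choice of $K$.

So no module of rank $2$ over $K$ has surjective representation. By Lemma~\ref{L:det}(ii), some module of rank $1$ does. \qed

\section{Proof of Theorem~\ref{T:infinity}}\label{S:infinity}

We recall the construction of $\rho_{\phi,\infty}$ from \cite{Yu} and \cite[\S\S1--2]{ZST}. Put $\Pi=\tau^{-1}$. Then $D=\FF_{q^r}(\!(\Pi)\!)$, and its centre is identified with $F_\infty$ by $T=\tau^r$. Let $\OO_D$ be its valuation ring, and put $D_i=1+\Pi^i\OO_D$. There is a series $u=\sum_{i\geq0}u_i\Pi^i$, with $u_i\in F^\sep$ and $u_0\neq0$, such that $\phi_Tu=u\tau^r$. One sets
\[
\rho_{\phi,\infty}(\sigma)=u^{-1}\sigma(u)\,\tau^{\deg\sigma},
\]
where $\sigma\in W_F$ acts on $\FFbar_q$ as the $(\deg\sigma)$-th power of Frobenius. At a prime of good reduction this representation is unramified, and Frobenius has the same characteristic polynomial as on the Tate modules.

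Consider $\delta=(\det\rho_\phi,\Nrd\rho_{\phi,\infty})\colon W_F^{\mathrm{ab}}\to\Ahat^\times\times F_\infty^\times$. The quotient of the target by the diagonal $\FF_q^\times$ is the idele class group of $F$. Comparing Frobenius elements as in Proposition~\ref{P:det} shows that $\delta$ induces the reciprocity isomorphism onto this quotient, up to inversion. So the image of $\delta$ is a complement to $\FF_q^\times$ and has index $q-1$. This proves the last assertion of the theorem.

Now take $\phi=\varphi$ and $\Delta=T^{q-1}g$. Put $G_\infty=\rho_{\varphi,\infty}(G_{\FFbar_q(T)})\subseteq\OO_D^\times$ and $Q=G_\infty\cap D_1$. By the previous paragraph, $\Nrd(G_\infty)\cdot\FF_q^\times$ is the full unit group of $F_\infty$. Since $Q$ is a pro-$p$ group of index prime to $p$ in $G_\infty$, we get $\Nrd(Q)=1+T^{-1}\FF_q[[T^{-1}]]=\Nrd(D_1)$.

Put $y=u_1/u_0$. The first two coefficients of $\varphi_Tu=u\tau^r$ give
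\[
u_0^{q^r-1}=1/\Delta,\qquad y^{q^r}-y=-u_0^{q^{r-1}-1}.
\]
Let $v$ be a zero of $g$, so that $v(\Delta)=1$. For $\sigma\in I_v$ we have $\rho_{\varphi,\infty}(\sigma)\equiv\sigma(u_0)/u_0\pmod\Pi$. Hence $G_\infty$ surjects onto $\FF_{q^r}^\times$. The valuation of $u_0^{q^{r-1}-1}$ is a negative element of $\ZZ_{(p)}^\times$, so $P_v$ permutes $y+\FF_{q^r}$ transitively. For $\sigma\in P_v$ we have
\[
\rho_{\varphi,\infty}(\sigma)\equiv1+(\sigma y-y)\Pi\pmod{\Pi^2}.
\]
So $Q$ surjects onto $D_1/D_2\cong\FF_{q^r}$.

An element of $G_\infty$ with residue $\zeta\notin\FF_q$ acts on $D_1/D_2$ by conjugation as multiplication by $\zeta/\zeta^{1/q}\neq1$. Taking commutators with it shows that $Q\cap\SL_1(D)$ also surjects onto $D_1/D_2$. Hence $D_1=Q\cdot(D_2\cap\SL_1(D))$. By Lemma~\ref{L:division}, the closed subgroup $Q$ surjects onto the abelianization of the pro-$p$ group $D_1$. Therefore $Q=D_1$ and $G_\infty=\OO_D^\times$. Since $\deg\colon W_F\to\ZZ$ is surjective, so is $\rho_{\varphi,\infty}$.

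Let $\cG$ be the image of $\rho_\varphi\times\rho_{\varphi,\infty}$, and let $\cG_0$ be the compact image of $G_{\FFbar_q(T)}$. By Theorem~\ref{T:example} and Lemma~\ref{L:perfect}, every closed derived subgroup of $\cG_0$ projects onto $\SL_r(\Ahat)$. The projections of these subgroups to the prosolvable group $\OO_D^\times$ shrink to $1$. By compactness, $\cG\supseteq\SL_r(\Ahat)\times\{1\}$.

The commutator subgroup of $\cG$ lies in $\SL_r(\Ahat)\times\SL_1(D)$ and projects onto $[D^\times,D^\times]$, which is $\SL_1(D)$ by \cite[\S1.4]{PlR}. So $\cG$ contains $\SL_r(\Ahat)\times\SL_1(D)$. Its index is then that of the image of $\delta$, namely $q-1$. \qed

\appendix
\section{Group theory}\label{S:groups}

Since $A_\lambda$ is a local ring, the elementary matrices $E_{ij}(b)$ generate $\SL_r(A_\lambda)$. Compare the next lemma with \cite[Lemma~A.1]{Z11}, and with the use of unipotent subgroups in \cite{Ray}.

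\begin{lemma}\label{L:generate}
Let $G\subseteq\GL_r(A_\lambda)$ act irreducibly on $(A/\lambda)^r$. A normal subgroup of $G$ that contains some $U(f)$ contains $\SL_r(A_\lambda)$.
\end{lemma}
\begin{proof}
The subgroup contains $U(f\circ g)=g^{-1}U(f)g$ for all $g\in G$. The dual representation is also irreducible modulo $\lambda$. By Nakayama's lemma, some $r$ of the forms $f\circ g$ are a basis $f_1,\dots,f_r$ of the dual module. In the basis dual to this one, $U(f_j)$ contains $E_{ij}(b)$ for all $i\neq j$ and $b\in A_\lambda$.
\end{proof}

\begin{lemma}\label{L:perfect}
The group $\SL_r(A_\lambda)$ is perfect if $r\geq3$ or $N(\lambda)\geq4$. The map $b\mapsto E_{12}(b)$ induces a surjection from $A/\lambda^2$ onto the abelianization of $\SL_2(A_\lambda)$. If $q>2$, then $[\GL_r(A_\lambda),\SL_r(A_\lambda)]=\SL_r(A_\lambda)$.
\end{lemma}
\begin{proof}
For $r\geq3$, use $E_{ij}(b)=[E_{ik}(b),E_{kj}(1)]$. Let $r=2$. The matrices $E_{21}(b)$ and $E_{12}(-b)$ are conjugate in $\SL_2(A_\lambda)$, and
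\[
[\operatorname{diag}(x,x'),E_{12}(b)]=E_{12}\big((x/x'-1)b\big).
\]
First take $x'=1/x$. If $N(\lambda)\geq4$, we can make $x^2-1$ a unit. In general, if $x=1+\pi$ for a uniformizer $\pi$, then $x^2-1$ divides $\pi^2$. For the last claim, take $x'=1$ and $x\in\FF_q\setminus\{0,1\}$.
\end{proof}

The last computation is of a standard kind; compare \cite{Riehm}.

\begin{lemma}\label{L:division}
With the notation of \S\ref{S:infinity}, the closed commutator subgroup of $D_1$ is $D_2\cap\SL_1(D)$.
\end{lemma}
\begin{proof}
One inclusion is clear. Identify $D_i/D_{i+1}$ with $\FF_{q^r}$, and let $\Tr$ be the trace to $\FF_q$. If $r\mid i$, then the image of $D_i\cap\SL_1(D)$ lies in $\ker\Tr$. By successive approximation, it suffices to show for each $i\geq2$ that commutators generate $\ker\Tr$ when $r\mid i$, and all of $\FF_{q^r}$ otherwise.

Put $\beta(x)=x^{1/q}$. For $a\in\FF_{q^r}^\times$, put $a_j=a\beta(a)\cdots\beta^{j-1}(a)$. The commutator of $1+a\Pi$ and $1+ca_{i-1}\Pi^{i-1}$ has class $a_i(\beta(c)-c)$ in $D_i/D_{i+1}$. So we obtain the $\FF_q$-hyperplane $a_i\ker\Tr$, and in particular $\ker\Tr$ itself. If $r\nmid i$, choose $a$ with $\beta^i(a)\neq a$. Then $\beta(a_i)\neq a_i$, so $a_i\ker\Tr\neq\ker\Tr$. These two hyperplanes span $\FF_{q^r}$.
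\end{proof}

\end{document}
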